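\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Determinantal pencils and the slope of the moduli of cubics]{Determinantal pencils, the slope of the moduli space of cubic fourfolds, and Noether--Lefschetz divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barros, He and Kiefer proved that the slope of the moduli space of cubic fourfolds lies between $523777/206215591$ and $16/9$. We give a short proof that raises the lower bound to $1$. It consists in counting the zeros of a polynomial on a pencil spanned by two determinantal cubics. We also give a short proof of their theorem that Noether--Lefschetz divisors of discriminant at most $4d$ span the rational Picard group of the moduli space of quasi-polarized K3 surfaces of degree $2d$.
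\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces of K3 surfaces and of cubic fourfolds are open subsets of orthogonal modular varieties, and most of what is known about their divisors concerns Noether--Lefschetz (NL) divisors. These span the rational Picard group \cite{BLMM17} and generate a polyhedral cone \cite{BM19}. Barros, He and Kiefer \cite{BHK26} recently took up two quantitative questions:
\begin{enumerate}
\item How large can the effective cone be in the case of cubic fourfolds?
\item Which NL divisors suffice to span the Picard group in the case of K3 surfaces?
\end{enumerate}
In this note we reprove their answers to both questions, and we strengthen the first.

\subsection{The slope for cubic fourfolds}
Let $\cM$ be the moduli space of cubic fourfolds with at worst simple singularities. By \cite{Voi86,Loo09,Laz10}, the period map identifies $\cM$ with the complement of an irreducible divisor $\cC_2$ in a modular variety $\cD/\Gamma$. The Hodge class $\lambda$ and $\cC_2$ form a basis of $\Pic_\QQ(\cD/\Gamma)$, see \cite{LZ13}. We normalize $\cC_2$ as in \cite{BHK26}, so that its pull-back to $\cD$ is reduced.

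Given an effective divisor $E$ on $\cM$, write the class of its closure as $\overline{E}=\alpha\lambda-\beta\,\cC_2$. The \emph{slope} $s(E)$ is $\alpha/\beta$ if $\alpha,\beta>0$, and $\infty$ otherwise. The infimum of these slopes is denoted $s(\cM)$. The bound obtained in \cite[Theorem 1.1]{BHK26} is
\begin{equation}\label{eq:BHK}
\frac{523777}{206215591}\leq s(\cM)\leq\frac{16}{9},
\end{equation}
where the left-hand side is about $0.00254$. We are not aware of a later improvement or of another proof. We prove the following stronger statement.

\begin{theorem}\label{thm:slope}
One has $1\leq s(\cM)\leq 16/9$.
\end{theorem}

We do not determine the exact value of $s(\cM)$.

\subsection{Generators of $\Pic_\QQ(\cF_{2d})$}
Let $\cF_{2d}$ be the moduli space of quasi-polarized K3 surfaces of degree $2d$. Let $L$ be an even lattice of signature $(1,1)$ and determinant $|L|$, and let $h\in L$ be primitive of square $2d$. The pairs $(S,H)$ for which $(L,h)$ embeds primitively in $(\Pic(S),H)$ form an irreducible divisor $\NL_{(L,h)}$.

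\begin{theorem}[{\cite[Theorem 1.2]{BHK26}}]\label{thm:gen}
The finitely many divisors $\NL_{(L,h)}$ with $-|L|\leq 4d$ span $\Pic_\QQ(\cF_{2d})$.
\end{theorem}

\subsection{Comments on the proofs}
The lower bound in \eqref{eq:BHK} is proved in \cite{BHK26} with a curve class covering the divisor of singular cubics in a toroidal compactification. That argument uses the description of the NL cone, a pull-back formula for special cycles, Kudla's theorem on their volumes, and a machine computation of an Eisenstein series of weight $21/2$.

We use none of these. A modular form of weight $k$ gives a polynomial of degree $2k$ on the space of cubics. If the form vanishes to high order along $\cC_2$, then the polynomial has high multiplicity at the determinantal cubic (Lemma \ref{lem:mult}). Since multiplicity is at most degree, one gets $s(\cM)\geq1/3$, which already gives the lower bound in \eqref{eq:BHK}. Using two determinantal cubics instead of one gives $s(\cM)\geq 1$. The inputs are two standard facts on the period map, due to Looijenga and Hassett, which we state in Section \ref{sec:periods}.

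The closest earlier use of a pencil that we know is by Li and Zhang \cite{LZ13}. They compute degrees of NL divisors with a Lefschetz pencil, which misses $\cC_2$. The relation between $\cC_2$ and the blow-up of the determinantal point is due to Hassett \cite{Has00} and Laza \cite{Laz10}. Lemma \ref{lem:two} follows Terracini's classical tangent space method, which is applied to sums of determinants in \cite{CG15}.

The upper bound, and the fact that $\lambda$ lies in the span of the divisors of Theorem \ref{thm:gen}, are read off from the quasi-pullback of Borcherds' form $\Phi_{12}$. This construction is due to \cite{Bor95,BKPSB98}; see \cite{LO19} for similar relations. Our proof of Theorem \ref{thm:gen} has the same outline as the one in \cite{BHK26} and the same two external inputs, stated in Theorem \ref{thm:inputs}. The gain there is more modest: the quasi-pullback replaces the residue pairing with Eisenstein or theta series, and the maximum principle replaces the vanishing bounds for Siegel modular forms.

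\section{Preliminaries}

\subsection{Heegner divisors and modular forms}\label{sec:heegner}
Let $\Lambda$ be an even lattice of signature $(2,n)$ with $n\geq 3$. Put $q(x)=\langle x,x\rangle/2$ and $A_\Lambda=\Lambda^\vee/\Lambda$. A \emph{root} of a lattice is a vector $r$ in it with $q(r)=-1$. Let $\cD_\Lambda^\bullet$ be a component of
\[
\{z\in\Lambda\otimes\CC\mid q(z)=0,\ \langle z,\overline z\rangle>0\},
\]
and let $\cD_\Lambda=\cD_\Lambda^\bullet/\CC^*$. The isometries preserving $\cD_\Lambda$ and acting trivially on $A_\Lambda$ form a group $\Gamma_\Lambda$. We identify $\QQ$-divisors on $\cD_\Lambda/\Gamma_\Lambda$ with their pull-backs to $\cD_\Lambda$. For $m>0$ and $\mu\in A_\Lambda$ one has the \emph{Heegner divisor}
\[
H_{m,\mu}=\sum_{x\in\mu+\Lambda,\ q(x)=-m}x^\perp\cap\cD_\Lambda .
\]

A \emph{modular form of weight $k$} is a $\Gamma_\Lambda$-invariant holomorphic function $F$ on $\cD_\Lambda^\bullet$ with $F(cz)=c^{-k}F(z)$ for $c\in\CC^*$. These are the sections of the $k$-th power of the Hodge bundle. Thus an effective $\QQ$-divisor $D$ has class $\alpha\lambda$ if and only if, for some integer $j>0$, the divisor $jD$ is that of a modular form of weight $j\alpha$. By \cite{BB66}, at each point of $\cD_\Lambda^\bullet$ some modular form of positive weight is nonzero.

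\subsection{Noether--Lefschetz divisors}
The orthogonal complement of a primitive vector $h$ of square $2d$ in the K3 lattice is $\Lambda_{2d}=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus\langle-2d\rangle$, and $\cF_{2d}$ is the associated modular variety. The K3 lattice is unimodular, so every $x\in\Lambda_{2d}^\vee$ is the projection of one of its vectors $b$. If $q(x)=-m<0$, then $\ZZ h+\ZZ b$ has determinant $-4dm$, and the image of $x^\perp$ in $\cF_{2d}$ is $\NL_{(L,h)}$ with $L$ the saturation of $\ZZ h+\ZZ b$. Therefore
\begin{equation}\label{eq:components}
\text{every component of $H_{m,\mu}$ is a divisor $\NL_{(L,h)}$ with $-|L|\leq4dm$.}
\end{equation}
The next two results are used only for Theorem \ref{thm:gen}.

\begin{theorem}\label{thm:inputs}
Let $\Lambda=\Lambda_{2d}$.
\begin{enumerate}
\item \cite[Theorem 1.1]{BLMM17} The divisors $H_{m,\mu}$ span $\Pic_\QQ(\cF_{2d})$.
\item \cite[Theorem 4.5]{Bor99}, \cite[Theorem 5.6]{McG03} For each linear functional $\varphi$ on $\Pic_\QQ(\cF_{2d})$, the $\CC[A_\Lambda]$-valued series
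\[
\Theta_\varphi(\tau)=-\varphi(\lambda)\mathfrak e_0+\sum_{m>0,\ \mu}\varphi(H_{m,\mu})e^{2\pi im\tau}\mathfrak e_\mu
\]
is a holomorphic modular form of weight $21/2$ for a unitary representation of $\mathrm{Mp}_2(\ZZ)$, namely the dual Weil representation.
\end{enumerate}
\end{theorem}

\subsection{Periods of cubic fourfolds}\label{sec:periods}
Up to sign, the primitive cohomology of a smooth cubic fourfold is the lattice
\[
\Lambda_{\rm cubic}=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1),
\]
with discriminant group $\{0,\pm\mu_0\}\cong\ZZ/3\ZZ$. For this lattice we write $\cD^\bullet$, $\cD$ and $\Gamma$ without subscripts. We have
\[
\cC_2=H_{1/3,\mu_0}=H_{1/3,-\mu_0}\qquad\text{and}\qquad\cC_6=H_{1,0}.
\]
So $\cC_2$ is the sum, each taken once, of the hyperplanes $v^\perp$ with $v\in\Lambda_{\rm cubic}^\vee$ and $q(v)=-1/3$.

Let $W$ be the space of cubic forms in six variables, and let $\Omega$ be a generator of $H^0(\mathbb P^5,\omega_{\mathbb P^5}(6))$. If $f\in W$ defines a smooth fourfold, then the Griffiths residue $\omega_f=\operatorname{Res}(\Omega/f^2)$ spans its $H^{3,1}$. A marking turns $\omega_f$ into a point of $\cD^\bullet$, well defined up to $\Gamma$ and locally holomorphic in $f$. We need the following part of \cite[Theorem 4.1]{Loo09}, which expresses that $\lambda$ restricts to $\mathcal O(2)$ on $\cM$.

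\begin{theorem}[Looijenga]\label{thm:Loo}
Let $F$ be a nonzero modular form of weight $k$ on $\cD^\bullet$. Then $f\mapsto F(\omega_f)$ extends to a nonzero $\mathrm{SL}_6$-invariant polynomial $P_F$ on $W$, homogeneous of degree $2k$.
\end{theorem}

Let $f_0\in W$ be the determinant of the generic symmetric $3\times3$ matrix. This \emph{determinantal cubic} is singular along the Veronese surface $V\cong\mathbb P^2$. Cubics in $\mathbb P^5$ cut out on $V$ all plane sextics. The following is \cite[Theorem 4.4.1]{Has00}; see also \cite[Section 4]{Laz10}.

\begin{theorem}[Hassett]\label{thm:Has}
Let $g\in W$ define a smooth cubic that cuts $V$ in a smooth sextic, and let $S$ be the K3 double cover of $V$ branched along it. Then the limit mixed Hodge structure of the pencil $f_0+tg$ at $t=0$ is pure. Its period is orthogonal to some $v\in\Lambda_{\rm cubic}^\vee$ with $q(v)=-1/3$, and the Hodge structure on $v^\perp\cap\Lambda_{\rm cubic}$ is $H^2(S,\ZZ)_{\rm prim}$ up to a Tate twist.
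\end{theorem}

Purity means that the monodromy $T\in\Gamma$ around $t=0$ has finite order. After a base change killing $T$, the period map to $\cD$ extends holomorphically over the origin. Its value there is the limit Hodge structure, and it is fixed by $T$; see \cite[Section 4]{Sch73}.

\section{The Hodge class and finite generation}

Consider the unimodular lattice $II_{2,26}=U^{\oplus2}\oplus E_8(-1)^{\oplus3}$. Borcherds \cite[Section 10, Example 2]{Bor95} constructed a form $\Phi_{12}$ of weight $12$ for this lattice, invariant up to sign. It vanishes exactly along the hyperplanes orthogonal to roots, and there to order one. The next proposition spells out the construction in \cite[Section 2]{BKPSB98}.

Let $R\subset E_8(-1)$ be a primitive sublattice, $K$ its orthogonal complement, and
\[
\Lambda=U^{\oplus2}\oplus E_8(-1)^{\oplus2}\oplus R\subset II_{2,26}.
\]
For $y\in K^\vee$, the vectors $x\in\Lambda^\vee$ with $x+y\in II_{2,26}$ form a single coset $\mu_y\in A_\Lambda$.

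\begin{proposition}\label{prop:hodge}
Let $N$ be the number of roots of $K$. Then in $\Pic_\QQ(\cD_\Lambda/\Gamma_\Lambda)$ one has
\[
(24+N)\lambda=\sum_{y\in K^\vee,\ q(y)>-1}H_{1+q(y),\,\mu_y}.
\]
\end{proposition}

\begin{proof}
Divide $\Phi_{12}(z)^2$ by the product of $\langle z,r\rangle$ over the $N$ roots $r$ of $K$, and restrict the quotient to $\cD_\Lambda^\bullet$. The result is holomorphic, not identically zero, and of weight $24+N$. It is $\Gamma_\Lambda$-invariant, because elements of $\Gamma_\Lambda$ extend to $II_{2,26}$ by the identity on $K$. Its divisor is the sum of $x^\perp\cap\cD_\Lambda$ over all roots $x+y$ of $II_{2,26}$ with $0\neq x\in\Lambda^\vee$ and $y\in K^\vee$. Such a term is nonempty exactly when $q(x)=-1-q(y)$ is negative. Grouping the terms by $y$ gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By \eqref{eq:components}, it suffices to show that a linear functional $\varphi$ on $\Pic_\QQ(\cF_{2d})$ that kills all $H_{m,\mu}$ with $0<m\leq1$ is zero. The lattice $E_8$ has primitive vectors of every positive even square, so Proposition \ref{prop:hodge} applies to $\Lambda_{2d}$ and gives $\varphi(\lambda)=0$. Hence only exponents $m>1$ occur in $\Theta_\varphi$.

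Let $\eta$ be the Dedekind eta function. The function $\|\Theta_\varphi/\eta^{21}\|^2$ on the upper half-plane is subharmonic and $\mathrm{SL}_2(\ZZ)$-invariant. It tends to zero at the cusp, because $21/24<1$. So it attains its maximum, and by the maximum principle it is identically zero. Thus $\varphi$ kills every $H_{m,\mu}$, and $\varphi=0$ by Theorem \ref{thm:inputs}(1).
\end{proof}

\section{The slope of the moduli space of cubic fourfolds}

We first translate vanishing along $\cC_2$ into multiplicity at the determinantal cubic.

\begin{lemma}\label{lem:mult}
Let $F$ be a nonzero modular form of weight $k>0$ on $\cD^\bullet$ that vanishes to order at least $\nu$ along the hyperplanes of $\cC_2$, where $\nu\geq k$. Then $P_F$ has multiplicity at least $(k+\nu)/2$ at $f_0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:Has} to a very general $g\in W$. Then the multiplicity in question is the order of $P_F(f_0+tg)$ at $t=0$, and $S$ has Picard rank one. In particular, the primitive Hodge classes of the limit are the multiples of $v$, so the monodromy satisfies $Tv=\pm v$. Since $v$ generates the discriminant group $\ZZ/3\ZZ$, on which $T$ acts trivially, $Tv=v$. The only Hodge isometries of $H^2(S,\ZZ)_{\rm prim}$ are $\pm1$, as for the transcendental lattice of any projective K3 surface of odd Picard rank \cite[Corollary 3.3.5]{Huy16}. Hence $T^2=1$.

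Put $t=w^2$. The period $\omega(w)\in\cD^\bullet$ of $f_0+w^2g$ is then single-valued on a small punctured disc, with $\omega(-w)=T\omega(w)$, and its image in $\cD$ extends over $w=0$. So we can write
\[
\omega(w)=z(w)/u(w),\qquad\langle z(0),v\rangle=0,
\]
where $z$ is a holomorphic map from the whole disc to $\cD^\bullet$ and $u$ is a nowhere vanishing holomorphic function on the punctured disc. For every modular form $G$ of weight $l$, homogeneity gives
\begin{equation}\label{eq:pencil}
P_G(f_0+w^2g)=u(w)^l\,G(z(w)).
\end{equation}
Choose $G$ with $l>0$ and $G(z(0))\neq0$. The left-hand side is a polynomial in $w$, so $u$ is bounded near $0$ and hence extends holomorphically.

Now take $G=F$. By the hypothesis on $F$, the right-hand side of \eqref{eq:pencil} is divisible by
\[
u(w)^k\,\langle z(w),v\rangle^\nu .
\]
If $u(0)=0$, this product has order at least $k+\nu$. If $u(0)\neq0$, then $\langle z(w),v\rangle$ is a unit times $\langle\omega(w),v\rangle$, which is even in $w$ because $Tv=v$. The product then has order at least $2\nu\geq k+\nu$. In both cases $P_F(f_0+tg)$ has order at least $(k+\nu)/2$ in $t=w^2$.
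\end{proof}

The second lemma is needed only to pass from the bound $1/3$ to the bound $1$.

\begin{lemma}\label{lem:two}
The map $(A,B)\mapsto\det A+\det B$, from pairs of symmetric $3\times3$ matrices of linear forms in six variables to $W$, is dominant.
\end{lemma}

\begin{proof}
The image of the differential at $(A,B)$ consists of the cubics in the ideal generated by the $2\times2$ minors of $A$ and of $B$. At
\[
A=\begin{pmatrix}0&x_3&x_2\\x_3&0&x_1\\x_2&x_1&0\end{pmatrix},\qquad
B=\begin{pmatrix}0&x_6&x_5\\x_6&0&x_4\\x_5&x_4&0\end{pmatrix}
\]
this ideal is $(x_1,x_2,x_3)^2+(x_4,x_5,x_6)^2$. It contains every cubic monomial, so the differential is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
For the upper bound, apply Proposition \ref{prop:hodge} with $R=A_2(-1)$ and $K=E_6(-1)$. Here $N=72$. The nonzero $y\in K^\vee$ with $q(y)>-1$ are the $54$ minimal vectors, and they have $q(y)=-2/3$. We recover the relation
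\[
\cC_6=96\lambda-54\,\cC_2
\]
of \cite{BHK26}. No root is proportional to a rational vector $v$ with $q(v)=-1/3$, because $3$ is not a square. So $\cC_6$ is the closure of an effective divisor on $\cM$, and $s(\cM)\leq96/54=16/9$.

For the lower bound, suppose that an effective divisor $E$ on $\cM$ has $\overline E=\alpha\lambda-\beta\,\cC_2$ with $0<\alpha<\beta$. By Section \ref{sec:heegner}, a multiple $j(\overline E+\beta\,\cC_2)$ is the divisor of a modular form $F$ of weight $k=j\alpha$. This form vanishes to order $\nu=j\beta>k$ along the hyperplanes of $\cC_2$. By Lemma \ref{lem:mult}, the polynomial $P_F$ of degree $2k$ has multiplicity at least $(k+\nu)/2$ at $f_0$. (This already gives $\nu\leq3k$, hence $s(\cM)\geq1/3$ and \eqref{eq:BHK}.)

Let $A,B$ be general symmetric $3\times 3$ matrices of linear forms. Then $\det A$ and $\det B$ lie in the $\mathrm{GL}_6$-orbit of $f_0$. Since $P_F$ is homogeneous and $\mathrm{SL}_6$-invariant, it has the same multiplicity at these points as at $f_0$. By Lemma \ref{lem:two}, $P_F(\det A+\det B)\neq0$. Thus
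\[
P_F(t_0\det A+t_1\det B)
\]
is a nonzero binary form of degree $2k$ that vanishes to order at least $(k+\nu)/2>k$ at both $[1:0]$ and $[0:1]$. This is impossible, and so $s(\cM)\geq1$.
\end{proof}

\end{document}
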